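\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}[section]
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathscr{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}

\title{Short Proofs of Capacity Bounds for PIR on Graph and Multigraph-Based Replicated Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the bounds of Kong, Meel, Maranzatto, Tamo and Ulukus on the capacity of private information retrieval (PIR) when every file is held by two servers. All upper bounds come from one entropy inequality, and all schemes for simple graphs work on one-bit files.

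For graphs, we recover the capacity $2/N$ of the path and improve the lower bounds for complete bipartite and complete graphs. In particular, a three-step scheme has rate above $4/(3N)$ on every complete graph with $N$ vertices.

For multigraphs, we recover both upper bounds, determine the capacity of every multi-path, and replace the staged lifting of graph schemes by a single change of basis.
\end{abstract}

\section{Introduction}

Private information retrieval (PIR)~\cite{chor} lets a user obtain a file from several non-colluding servers without telling any of them which file is wanted. The \emph{rate} of a scheme is the file size divided by the download, and the supremum of all rates is the \emph{capacity}. Sun and Jafar~\cite{SJ17} found the capacity when every server holds every file.

Raviv, Tamo and Yaakobi~\cite{RTY20} considered storage described by a graph, with servers as vertices and files as edges. Cycles were settled in~\cite{BU19}, and Sadeh, Gu and Tamo~\cite{SGT23} obtained bounds for general graphs. Kong, Meel, Maranzatto, Tamo and Ulukus~\cite{KMMTU} then determined the capacity of the path $\bP_N$, improved the bounds for the complete bipartite graph $\bK_{M,N}$ and the complete graph $\bK_N$, and extended the theory to multigraphs.

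More recently, Ge, Wang, Xu and Zhang~\cite{GWXZ} placed the capacity of $\bK_N$ asymptotically between $\frac{4}{3N}$ and $\frac{1}{(\mathrm{e}-2)N}$. Their scheme divides files into $(N!)^{O(1)}$ parts and can afterwards be converted into a one-bit scheme. Shanbhag and Krishnan~\cite{SK26} gave direct one-bit schemes, but their rate $1/(N-1)$ on $\bK_N$ is below that of~\cite{KMMTU} for large $N$.

The main result of~\cite{KMMTU} is a collection of capacity bounds, which we reprove from the definitions.
\begin{itemize}
\item For \textbf{graphs}, we prove all three of its theorems at full strength, two of them in stronger form. The upper bounds need no parity cases and no symmetrization. The scheme for $\bK_N$ in~\cite{KMMTU} uses files of $3\cdot2^{N-2}$ bits, a system of index maps and three decoding identities. Ours adds up at most one bit from each server, and its privacy is checked by computing a few probabilities. It also gives the bound $(4/3-o(1))/N$ of~\cite{GWXZ} without the error term.
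\item For \textbf{multigraphs}, we prove both of its upper bounds, the second without assuming vertex-transitivity, and settle the multi-paths of odd order. We prove its lifting theorem under the form of the symmetry hypothesis that the original proof uses, and for all linear schemes satisfying the entropy form of that hypothesis. We do not cover nonlinear schemes known only to satisfy the entropy form; see Remark~\ref{rmk:srp}.
\end{itemize}
Table~\ref{tab:summary} compares the statements.

\begin{table}[h]
\centering
\caption{Bounds on the capacity $\C$}
\label{tab:summary}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Graph} & \textbf{Result of \cite{KMMTU}} & \textbf{Proved here}\\
\midrule
$\bP_N$ & $\C=\frac2N$ (Thm.~III.1) & the same (Thm.~\ref{thm:path})\\
$\bK_{M,N}$ & $\C\le\frac1{\sqrt{2MN}-M/2}$ (Thm.~III.4) & the same (Thm.~\ref{thm:bip})\\
$\bK_{M,N}$ & $\C\ge\frac1{2M\sqrt N+M}$ (Thm.~III.4) & $\C\ge\frac1{2\sqrt{MN}+M}$ (Thm.~\ref{thm:bip})\\
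$\bK_N$ & $\C\ge\frac6{5-2^{3-N}}\cdot\frac1N$ (Thm.~III.8) & $\C\ge\frac4{3-3^{2-N}}\cdot\frac1N$ (Thm.~\ref{thm:complete})\\
\midrule
$G^{(r)}$ & lifting of schemes (Thm.~IV.1) & Thm.~\ref{thm:lift} and Remark~\ref{rmk:srp}\\
$G^{(r)}$ & upper bounds (Thms.~IV.7, IV.8) & the same, fewer hypotheses (Thm.~\ref{thm:upper})\\
$\bP_N^{(r)}$ & $\C=\frac1{N(1-2^{-r})}$ for even $N$ & the same for all $N$ (Thm.~\ref{thm:multipath})\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are not new. Cancelling unwanted files in pairs goes back to~\cite{chor,RTY20}. Saving download by leaving a server silent at random appears in~\cite{TSC19} and, for graphs, in~\cite{GWXZ,SK26}. Our entropy inequality isolates the chain-rule argument of~\cite{SJ17} and \cite[Lemma 3, Theorems 6 and 9]{SGT23}. Further sources are named where they are used.

Section~\ref{sec:prelim} sets up the model and the tools. Sections~\ref{sec:graphs} and~\ref{sec:multi} treat graphs and multigraphs, respectively, and Section~\ref{sec:concl} lists open questions.

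\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Entropies are in bits, and sums of files are over $\F$.

\subsection{Problem Setting}

Let $G$ be a loopless multigraph with edge set $E$. Each vertex is a server. Each edge $e$ carries a file $W_e$, stored at its two ends, and the files are independent and uniform on $\F^L$. For $F\subseteq E$, put $W_F=(W_e)_{e\in F}$.

To retrieve $W_\theta$, the user sends a random query $Q_i$ to each server $i$. Let $\cQ$ consist of all queries and the user's private randomness; it is independent of the files. The answer $A_i$ is a fixed function of $Q_i$ and the files stored at $i$. We write $A$ for the list of all answers. There are two requirements.

\textbf{Reliability:} For each $\theta$, the file $W_\theta$ is determined by $A$ and $\cQ$.

\textbf{Privacy:} For each $i$, the distribution of $Q_i$ does not depend on $\theta$.

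The rate is $R=L/\sum_iH(A_i)$, and the capacity $\C(G)$ is the supremum of $R$ over all schemes and all $L$. The following standard observation lets us count expected download instead of entropy.

\begin{lemma}\label{lem:fixed}
Suppose that $\cQ$ takes finitely many values, with rational probabilities, and that $Q_i$ determines the length of $A_i$. If the expected total length of the answers is $D$, then some scheme has rate at least $L/D$.
\end{lemma}

\begin{IEEEproof}
Let $m$ be a common denominator of the probabilities, and take files consisting of $m$ blocks of $L$ bits. List $m$ values of $\cQ$ whose frequencies equal their probabilities, shuffle the list uniformly, and use its $k$-th entry on the $k$-th blocks. Server $i$ sees a uniform ordering of a multiset determined by the distribution of $Q_i$, so privacy holds. Its total answer length is constant, and these lengths add up to $mD$.
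\end{IEEEproof}

\subsection{An Entropy Inequality}

Fix a scheme of rate $R$. For $F\subseteq E$, define
\[
h_i(F)=\tfrac1L H(A_i\mid\cQ,W_{E\setminus F}),\qquad g(F)=\sum_ih_i(F),\qquad d_i=h_i(E).
\]
Since $\cQ$ is independent of the files, it can be replaced here by $Q_i$. Hence, by privacy, \emph{these numbers do not depend on the requested file}. Moreover $h_i(F)\le d_i$, we have $h_i(F)=0$ if $i$ stores no file of $F$, and $g(E)=\sum_id_i\le1/R$.

\begin{lemma}\label{lem:chain}
Let $\theta\in F\subseteq E$. Let $v_1,\dots,v_k$ be servers, and let $F_1,\dots,F_k\subseteq F\setminus\{\theta\}$ be such that no file of $F_t$ is stored at $v_1,\dots,v_{t-1}$. Then
\[
g(F)\ge1+\sum_{t=1}^kh_{v_t}(F_t).
\]
\end{lemma}

\begin{IEEEproof}
Let the user request $W_\theta$, and put $Y=(\cQ,W_{E\setminus F})$. By subadditivity, reliability and the chain rule,
\[
Lg(F)\ge H(A\mid Y)=L+H(A\mid Y,W_\theta)\ge L+\sum_{t=1}^kH(A_{v_t}\mid Y,W_\theta,A_{v_1},\dots,A_{v_{t-1}}).
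\]
All conditioning variables in the $t$-th term are functions of $(\cQ,W_{E\setminus F_t})$, so that term is at least $Lh_{v_t}(F_t)$.
\end{IEEEproof}

\begin{lemma}\label{lem:path}
Let $\theta\in F$, let $v_0,\dots,v_k$ be distinct servers, and let $F_t\subseteq F\setminus\{\theta\}$ be a possibly empty set of edges joining $v_{t-1}$ to $v_t$. Then
\begin{equation}\label{eq:path}
g(F)\ge1+\frac12\sum_{t=1}^kg(F_t).
\end{equation}
In particular, every set $F$ of $s$ parallel edges satisfies
\begin{equation}\label{eq:bundle}
g(F)\ge2-2^{1-s}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Apply Lemma~\ref{lem:chain} along the path in each direction. This gives $g(F)\ge1+\sum_th_{v_{t-1}}(F_t)$ and $g(F)\ge1+\sum_th_{v_t}(F_t)$, whose average is \eqref{eq:path}. For parallel edges, \eqref{eq:path} gives $g(F)\ge1+\frac12g(F\setminus\{\theta\})$, and \eqref{eq:bundle} follows by induction from $g(\emptyset)=0$.
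\end{IEEEproof}

\section{Capacity Bounds and Schemes for PIR over Graphs}\label{sec:graphs}

Every scheme in this section has $L=1$ and satisfies the hypotheses of Lemma~\ref{lem:fixed}. It therefore suffices to compute its expected download.

\subsection{The PIR Capacity of Path Graphs}

\begin{theorem}\label{thm:path}
For $N\ge2$, the path on $N$ vertices has capacity $\C(\bP_N)=2/N$.
\end{theorem}

\begin{IEEEproof}
For the upper bound, apply \eqref{eq:path} with $F=E$, with $\theta$ the first edge, and with the path formed by the other $N-2$ edges. Each of these edges has $g\ge1$ by \eqref{eq:bundle}, so $1/R\ge1+(N-2)/2=N/2$.

For the lower bound, we use a one-bit version of \cite[Construction 1]{KMMTU}. Deleting the desired edge leaves two components. The user picks one with a fair coin and asks each server in it for the sum of its files. In the sum of the answers, the desired file occurs once and every other file occurs twice or not at all. Each server is asked with probability $1/2$, so the scheme is private and has expected download $N/2$.
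\end{IEEEproof}

\subsection{Capacity Bounds for Complete Bipartite Graphs}

Call the $M$ vertices on one side of $\bK_{M,N}$ \emph{hubs}. Call the other $N$ vertices \emph{leaves}, and label them by $[N]$.

\begin{theorem}\label{thm:bip}
For $1\le M\le N$,
\[
\frac1{2\sqrt{MN}+M}\le\C(\bK_{M,N})\le\frac1{\sqrt{2MN}-M/2}.
\]
\end{theorem}

Since $\sqrt M\le M$, this contains \cite[Theorem III.4]{KMMTU}. It also shows that the capacity has order $1/\sqrt{MN}$.

\begin{IEEEproof}[Proof of the upper bound]
Order the leaves so that $d_1\le\dots\le d_N$, and let $\delta$ be the mean of these numbers. Fix a hub $c$, and let $F^k$ be the set of edges from $c$ to the first $k$ leaves. Lemma~\ref{lem:chain}, with $F=F^k$, $v_1=c$ and $F_1=F^{k-1}$, gives
\[
h_c(F^k)-h_c(F^{k-1})\ge1-(d_1+\dots+d_k)\ge1-k\delta.
\]
Sum over $k\le t$ and over all hubs, and add the contribution $N\delta$ of the leaves. For every integer $0\le t\le N$, we get
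\begin{equation}\label{eq:bip}
1/R\ge Mt+\delta\bigl(N-Mt(t+1)/2\bigr).
\end{equation}
Put $x=\sqrt{2N/M}-\frac12$, which lies in $[0,N]$. Choose $t\in\{\lfloor x\rfloor,\lceil x\rceil\}$ at random with mean $x$. Its variance is at most $\frac14$, so $\mathbb{E}[t(t+1)]\le(x+\frac12)^2=2N/M$. Taking expectations in \eqref{eq:bip} gives $1/R\ge Mx=\sqrt{2MN}-M/2$.
\end{IEEEproof}

The scheme uses random partitions, as do the side-information scheme of~\cite{Kadhe} and the star schemes of~\cite{SGT23,SK26}. The saving over~\cite{KMMTU} comes from letting one bit from a leaf serve all hubs.

\begin{construction}[A scheme for $\bK_{M,N}$]\label{con:bip}
Fix $q\ge2$, and let the desired edge join hub $c$ to leaf $v$.
\begin{itemize}
\item[(a)] Draw a coloring $\chi:[N]\to\mathbb{Z}_q$ and a color $s\in\mathbb{Z}_q$, uniformly and independently. Obtain $\chi'$ from $\chi$ by giving $v$ the color $s$ if $\chi(v)\ne s$, and the color $s+1$ otherwise.
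\item[(b)] Send $\chi'$ to $c$ and $\chi$ to every other hub. For each color, a hub returns the sum of the files it shares with leaves of that color.
\item[(c)] Ask each leaf in $\chi^{-1}(s)$ for the sum of its files.
\end{itemize}
\end{construction}

\begin{IEEEproof}[Proof of the lower bound]
\textbf{Reliability:} The classes of color $s$ under $\chi$ and $\chi'$ differ exactly in $v$. Hence the leaves' answers and the hubs' bits for color $s$ add up to the desired file.

\textbf{Privacy:} Each leaf is asked with probability $1/q$, and $\chi$ is uniform. So is $\chi'$, because $s$ is uniform and jointly independent of $\chi(v)-s$ and the colors of the other leaves.

\textbf{Rate:} The expected download is $Mq+N/q$. For $q=\lfloor\sqrt{N/M}\rfloor+1$, this is at most $2\sqrt{MN}+M$.
\end{IEEEproof}

\subsection{A PIR Scheme for Complete Graphs}

\begin{theorem}\label{thm:complete}
For $N\ge2$,
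\[
\C(\bK_N)\ge\frac4{3-3^{2-N}}\cdot\frac1N\ge\frac6{5-2^{3-N}}\cdot\frac1N.
\]
\end{theorem}

The two coefficients agree for $N=2,3$. For $N\ge4$, the first exceeds $4/3$ and the second is at most $4/3$. So only the first inequality needs proof.

\begin{example}\label{ex:K3}
On $\bK_3$, write $x=W_{1,2}$, $y=W_{1,3}$ and $z=W_{2,3}$. To retrieve $x$, the user requests a uniformly chosen column of the following table.
\[
\begin{array}{c|cccccc}
\text{server }1 & x & x+y & x+y & - & - & y\\
\text{server }2 & - & - & z & x & x+z & x+z\\
\text{server }3 & - & y & y+z & - & z & y+z
\end{array}
\]
Every column sums to $x$. Each server is asked for nothing with probability $1/3$, for the sum of both its files with probability $1/3$, and for each single file with probability $1/6$. The rate is $1/2$.
\end{example}

\begin{construction}[A scheme for $\bK_N$]\label{con:complete}
Let $W_{a,b}$ be the desired file, and call the servers other than $a$ and $b$ \emph{ordinary}. All coins below are independent.
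\begin{itemize}
\item[(a)] A fair coin selects one of $a,b$ as the \emph{owner}. The owner is \emph{active}, and the other of the two is active with probability $1/2$. Each ordinary server is active with probability $3/4$.
\item[(b)] \emph{Mark} each edge other than $\{a,b\}$ with probability $8/9$. Each edge has its own coin, except that for every ordinary $v$, the edges $\{v,a\}$ and $\{v,b\}$ share one coin.
\item[(c)] The query to a server is the set of its marked edges whose two ends are both active, with $\{a,b\}$ added for the owner. The server returns the sum of these files, or nothing if the set is empty.
\end{itemize}
\end{construction}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:complete}]
\textbf{Reliability:} The edge $\{a,b\}$ lies in exactly one query, and every other edge lies in two or none. So the answers sum to $W_{a,b}$.

\textbf{Privacy:} Every server, including $a$ and $b$, is active with probability $3/4$, and an inactive server receives the empty set. It suffices to show that, given that server $i$ is active, $Q_i$ contains each of its $N-1$ edges independently with probability $2/3$.

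For an ordinary $v\ne i$, the edge $\{i,v\}$ belongs to $Q_i$ exactly when $v$ is active and the edge is marked. This has probability $\frac34\cdot\frac89=\frac23$, and it depends on two coins that affect no other edge at $i$. There remain one or two edges at $i$.
\begin{itemize}
\item If $i\in\{a,b\}$, the remaining edge is $\{a,b\}$. It belongs to $Q_i$ exactly when $i$ is the owner, which has conditional probability $\frac{1/2}{3/4}=\frac23$.
\item If $i$ is ordinary, the remaining edges are $\{i,a\}$ and $\{i,b\}$, and they are marked together with probability $\frac89$. The active servers among $a,b$ are both, only $a$, or only $b$, with probabilities $\frac12,\frac14,\frac14$. So $Q_i$ contains both edges, only the first, only the second, or neither, with probabilities $\frac49,\frac29,\frac29,\frac19$. This is the distribution of two independent events of probability $\frac23$.
\end{itemize}

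\textbf{Rate:} Each server returns a bit with probability $\frac34(1-3^{1-N})$, so the expected download is $N(3-3^{2-N})/4$.
\end{IEEEproof}

\begin{remark}
Setting missing files to zero gives the same lower bound for every simple graph on $N$ vertices. The rates computed numerically in~\cite{GWXZ} for $4\le N\le10$ are slightly higher than ours, for example $7/20$ against $9/26$ at $N=4$. The bound proved there for general $N$ is $(4/3-o(1))/N$, which Theorem~\ref{thm:complete} implies.
\end{remark}

\section{Capacity Bounds and Schemes for PIR over Multigraphs}\label{sec:multi}

For a simple graph $G$ on $N$ vertices, $G^{(r)}$ replaces each edge $e$ by $r$ parallel edges, with files $W_{e,1},\dots,W_{e,r}$. For $u\in\F^r$, put $W_e^u=\sum_tu_tW_{e,t}$. Let $\epsilon_j$ be the $j$-th unit vector of $\F^r$.

\subsection{A General PIR Scheme for $r$-Multigraphs}

\begin{definition}\label{def:half}
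A scheme is \emph{half-reading} if each query $Q_i$ determines full-rank matrices $B_{i,e}\in\F^{(L/2)\times L}$, one for each edge $e$ at $i$, such that $A_i$ is a function of $Q_i$ and the vectors $B_{i,e}W_e$. This function need not be linear.
\end{definition}

\begin{theorem}\label{thm:lift}
If $G$ has a half-reading scheme $T$ of rate $R$, then $G^{(r)}$ has a scheme of rate at least $R/(2-2^{1-r})$.
\end{theorem}

\begin{remark}\label{rmk:srp}
The hypothesis in \cite[Theorem IV.1]{KMMTU} is the \emph{symmetric retrieval property}: each of the two servers supplies half of the bits of the desired file. The proof there uses it in this literal form, which is also the definition adopted in~\cite{GWXZ}. By privacy, a server that reads half of the bits of the desired file reads half of the bits of each of its files. This is Definition~\ref{def:half} with coordinate projections.

The property is also expressed in~\cite{KMMTU} by an entropy identity, namely $h_i(\{e\})=1/2$ for every edge $e$ and each end $i$. A linear scheme satisfying this identity can be made half-reading with no loss of rate, as follows. Replace each query by a canonical basis of the linear forms it requests. There are now finitely many query tuples, and the expected length of $A_i$ is at most its original entropy. The identity says that the restriction of these forms to $W_e$ has expected rank $L/2$. Together with privacy, it imposes rational linear constraints on the probabilities of the tuples that decode each $\theta$. The expected download is linear in these probabilities, so it is minimized at a rational point. The construction in Lemma~\ref{lem:fixed} then makes every rank exactly half the file length.

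This covers all the explicit schemes lifted in~\cite{KMMTU}, and also Construction~\ref{con:complete}. We make no claim about nonlinear schemes that satisfy only the entropy identity. As far as we can see, the original proof does not cover them either.
\end{remark}

As in~\cite{KMMTU}, which follows~\cite{SJ17}, we run $T$ once for each nonzero combination of parallel files. The stages and their index sets are replaced by one matrix per edge.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lift}]
Let $T$ have file length $L$. Take files of length $2^{r-1}L$, and let $W_{\theta,j}$ be the desired one. The user draws the queries of $T$ for $\theta$, once.

For each edge $e=\{a,b\}$, choose an invertible $L\times L$ matrix $P_e$ such that
\[
C_{i,e}=\begin{pmatrix}B_{i,e}\\ B_{i,e}P_e\end{pmatrix}\quad\text{is invertible for both }i=a\text{ and }i=b.
\]
To find $P_e$, take a basis of $\F^L$ in which $\ker B_{a,e}$ and $\ker B_{b,e}$ are spanned by subsets $I$ and $J$, each of size $L/2$. Let $P_e$ exchange $I\setminus J$ with $J\setminus I$, and $I\cap J$ with the complement of $I\cup J$. It then maps each kernel onto a complement of that kernel, as required.

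Independently for each $e$, draw a uniform invertible matrix $Z_e$ of order $2^{r-1}L$. Cut it into blocks $M_{e,u}$ of $L$ rows, indexed by the vectors $u\in\F^r$ with $u_j=0$, and set $M_{e,u+\epsilon_j}=P_eM_{e,u}$. Server $i$ receives $Q_i$ and the products $B_{i,e}M_{e,u}$, for all $u\in\F^r$ and all $e$ at $i$. For each $u\ne0$, it answers $Q_i$ as in $T$, on the files $X_{e,u}=M_{e,u}W_e^u$. It can do so because it needs only the vectors $B_{i,e}X_{e,u}$.

\textbf{Reliability:} The user decodes $X_{\theta,u}$ for every $u\ne0$, and $X_{\theta,0}=0$. For $u_j=0$,
\[
X_{\theta,u}+P_\theta^{-1}X_{\theta,u+\epsilon_j}=M_{\theta,u}W_{\theta,j}.
\]
These are the blocks of $Z_\theta W_{\theta,j}$, which determines $W_{\theta,j}$.

\textbf{Privacy:} Condition on the queries of $T$. Up to a permutation of rows, the matrices $B_{i,e}M_{e,u}$ stack to $\operatorname{diag}(C_{i,e},\dots,C_{i,e})Z_e$. This is a uniform invertible matrix, independently for each $e$. So server $i$ sees only $Q_i$ and independent randomness with a fixed distribution.

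\textbf{Rate:} For each $u\ne0$, the files $X_{e,u}$ are independent and uniform given the user's randomness. Each of the $2^r-1$ answers of server $i$ is therefore distributed as its answer in $T$. The rate is at least $2^{r-1}L/\bigl((2^r-1)L/R\bigr)=R/(2-2^{1-r})$.
\end{IEEEproof}

\subsection{Capacity Upper Bounds for $r$-Multigraphs}

\begin{theorem}\label{thm:upper}
If $G$ has maximum degree $\Delta$ and matching number $\nu$, then
\[
\C(G^{(r)})\le\min\Bigl\{\frac{\Delta}{|E(G)|},\frac1\nu\Bigr\}\cdot\frac1{2-2^{1-r}}.
\]
If $G$ has a Hamiltonian cycle, then also $\C(G^{(r)})\le1/\bigl(N-(N-1)2^{-r}\bigr)$.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:bundle}, adjacent servers satisfy $d_a+d_b\ge2-2^{1-r}$. Summing over all edges of $G$ counts each $d_i$ at most $\Delta$ times, and summing over a maximum matching counts it at most once. This gives the first bound.

For the second, let $\theta$ be a file on one edge of the cycle. Apply \eqref{eq:path} with $F$ the set of all files, along the other $N-1$ edges of the cycle. By \eqref{eq:bundle}, $1/R\ge1+(N-1)(1-2^{-r})=N-(N-1)2^{-r}$.
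\end{IEEEproof}

\begin{theorem}\label{thm:multipath}
For all $N\ge2$ and $r\ge1$, we have $\C(\bP_N^{(r)})=1/\bigl(N(1-2^{-r})\bigr)$.
\end{theorem}

\begin{IEEEproof}
For the upper bound, let $F$ be the set of all files and let $\theta$ lie on the first edge. Apply \eqref{eq:path} along the whole path, taking the other $r-1$ files on the first edge and all $r$ files on each later edge. By \eqref{eq:bundle},
\[
1/R\ge1+(1-2^{1-r})+(N-2)(1-2^{-r})=N(1-2^{-r}).
\]

For the lower bound, take $L=1$. To retrieve $W_{\theta,j}$, draw $u\in\F^r$ uniformly. Send $u$ to the servers on one side of $\theta$, and $u+\epsilon_j$ to those on the other side. A server receiving $w\ne0$ returns the sum of $W_e^w$ over its edges $e$, and a server receiving $0$ is silent. Every query is uniform, the answers sum to $W_{\theta,j}$, and the expected download is $N(1-2^{-r})$. Now apply Lemma~\ref{lem:fixed}.
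\end{IEEEproof}

The last scheme works on any tree, so it also gives the multi-star lower bound of~\cite{KMMTU}.

\section{Conclusion and Future Directions}\label{sec:concl}

One chain-rule inequality, a few one-bit schemes and a change of basis account for the bounds in Table~\ref{tab:summary}. We close with three questions.
\begin{enumerate}
\item Can a variant of Construction~\ref{con:complete} with several kinds of active server approach the constant $1/(\mathrm{e}-2)$ in the upper bound of~\cite{GWXZ}?
\item The two bounds in Theorem~\ref{thm:bip} differ by a factor tending to $\sqrt2$ as $N/M\to\infty$. What is the correct constant?
\item Does Theorem~\ref{thm:lift} hold for nonlinear schemes under the entropy identity of Remark~\ref{rmk:srp} alone?
\end{enumerate}

\end{document}
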